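\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} #2\par\noindent}

\title{A Short Proof of the Marcinkiewicz Law for Outer Products of Heavy-tailed, Long-range Dependent Linear Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kouritzin and Sadeghi proved that $n^{-1/p}\sum_{k=1}^n(D_k-D)\to0$ a.s.\ for outer products $D_k=X_k\overline X_k^T$ of two-sided linear processes, with heavy tails and long-range dependence restricting $p$ separately. We derive their theorem in full from one estimate: for some $q>p$, the $q$th moment of the centered sum is $O(n)$. The estimate comes from the inequalities of von Bahr--Esseen, Young and H\"older, and a sum over dyadic blocks turns it into the strong law. The proof needs no preliminary light-tailed theorem, no truncation of the innovations' values and no subdivision of the off-diagonal terms. It also allows summability conditions on the coefficients in place of polynomial decay.
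\end{abstract}

\noindent\textbf{MSC:} Primary 60F15; secondary 60G10, 62M10.\\
\textbf{Keywords:} linear process, Marcinkiewicz strong law of large numbers, heavy tails, long-range dependence, covariance.

\section{Introduction}

Consider the $\R^M$-valued linear processes
\begin{equation}\label{linear}
X_k=\sum_{l\in\Z}C_{k-l}\Xi_l,\qquad
\overline X_k=\sum_{l\in\Z}\overline C_{k-l}\overline\Xi_l ,
\end{equation}
and put $D_k=X_k\overline X_k^T$ and $D=E[D_1]$. The pairs $(\Xi_l,\overline\Xi_l)$ are i.i.d., centered and square integrable, with arbitrary dependence within a pair. The coefficient matrices are $O(|l|^{-\sigma})$ and $O(|l|^{-\overline\sigma})$, where $\sigma,\overline\sigma\in(\frac12,1]$. They need not be summable, so long-range dependence (LRD) is allowed. Products of a coordinate of $\Xi_1$ and a coordinate of $\overline\Xi_1$ have tails $O(t^{-\alpha})$ for some $\alpha>1$. Their variance may be infinite, so heavy tails (HT) are allowed too.

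Kouritzin and Sadeghi \cite{KS} established the Marcinkiewicz strong law of large numbers (MSLLN)
\[
\frac1{n^{1/p}}\sum_{k=1}^n(D_k-D)\to0\quad\text{a.s.}\qquad\text{for}\quad
p<\frac1{2-\sigma-\overline\sigma}\wedge\alpha\wedge2 .
\]
Our aim is a short, self-contained proof of this result.

The simplification comes from the strict inequality on $p$. It leaves room for an exponent $q>p$ that is still below all three thresholds, and we work in $L^q$ throughout. As in \cite{KS}, the centered sum is split into a diagonal and an off-diagonal part. The diagonal part is a sum of independent variables that already lie in $L^q$, so their values need not be truncated. The off-diagonal part is an orthogonal sum whose variance is controlled by two convolutions, and Young's inequality bounds each in one line. Both parts have $L^q$ norm $O(n^{1/q})$. They can therefore be added \emph{before} any maximum over $n$ is taken, and the passage to almost sure convergence is made only once.

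\section{Background}

We recall the related results and the origin of each tool used below. Lower-case letters denote scalar processes and coefficients.

\subsection{Partial Sums}

Louhichi and Soulier \cite{LS} treated linear processes with symmetric $\alpha$-stable innovations, $1<\alpha<2$, and coefficients in $\ell^s$, $1\le s<\alpha$. They obtained the MSLLN for $\frac1p>1-\frac1s+\frac1\alpha$, a condition in which HT and LRD interact. We follow them in measuring memory by an $\ell^s$ norm.

The moment inequality we use for independent summands is due to von Bahr and Esseen \cite{vBE}. The dyadic passage from moment bounds to strong laws goes back to Rademacher and Menshov. Wu \cite[Proposition 1 and Remark 13]{Wu} gives an $L^q$ version that covers our use of it. Both arguments take a few lines, and we include them.

\subsection{Products of Linear Processes}

We know of two earlier proofs of the theorem. The original one \cite{KS} starts with a light-tailed theorem, proved in eight steps. There a moving cut-off divides the off-diagonal terms into three sums, and a maximal inequality is applied to each of these and to the diagonal. Seven more steps bring in heavy tails. They smooth the innovations, separate positive and negative parts, truncate at levels depending on $n$ and apply Doob's inequality to the remainder.

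Kouritzin and Paul \cite{KP} extended the theorem to any number of factors, and corrected a miscalculation in an off-diagonal estimate of \cite{KS}. Their proof also begins with the light-tailed case, and it bounds covariances by classifying the ways in which indices can match. Both papers write out the case of identical factors and indicate the changes needed in general. We treat two factors only, and we handle distinct factors directly.

\subsection{Sample Covariances}

Horv\'ath and Kokoszka \cite{HK} found the limit laws of sample autocovariances of one-sided LRD linear processes with infinite fourth moment. The limit is stable when HT dominates and of Rosenblatt type when LRD dominates. As observed in \cite{KS}, these limits show that the thresholds for $p$ cannot be raised in general. The diagonal/off-diagonal decomposition already appears in \cite[Section 5]{HK}. So does the reduction of the off-diagonal variance to products of autocorrelations of the coefficients, which are estimated there by integrals. We use Young's and H\"older's inequalities instead. These are standard tools for quadratic forms of stationary processes; see Avram, Leonenko and Sakhno \cite{ALS}.

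Thus the individual tools are classical. What we contribute is their combination into the single bound of Theorem \ref{moment}, and the resulting proof.

\section{Main results}

We state the scalar theorem first and then its matrix form. They are Theorems 3 and 4 of \cite{KS}, and their proofs are in Section \ref{proofs}. We use the convention $1/0=\infty$.

\begin{theorem}[Kouritzin and Sadeghi]\label{scalar}
Let $\{(\xi_l,\overline\xi_l)\}_{l\in\Z}$ be i.i.d.\ pairs of centered, square integrable random variables with
\[
\sup_{t\ge0}t^\alpha P(|\xi_1\overline\xi_1|>t)<\infty\quad\text{for some }\alpha>1 .
\]
Let the real sequences $c,\overline c$ satisfy
\[
\sup_{l\in\Z}|l|^\sigma|c_l|<\infty,\qquad
\sup_{l\in\Z}|l|^{\overline\sigma}|\overline c_l|<\infty
\quad\text{for some }\sigma,\overline\sigma\in(\tfrac12,1].
\]
Define
\begin{equation}\label{defs}
x_k=\sum_{l\in\Z}c_{k-l}\xi_l,\quad
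\overline x_k=\sum_{l\in\Z}\overline c_{k-l}\overline\xi_l,\quad
d_k=x_k\overline x_k,\quad
d=E[\xi_1\overline\xi_1]\sum_{l\in\Z}c_l\overline c_l .
\end{equation}
If $0<p<\frac1{2-\sigma-\overline\sigma}\wedge\alpha\wedge2$, then
\[
\lim_{n\to\infty}\frac1{n^{1/p}}\sum_{k=1}^n(d_k-d)=0\quad\text{a.s.}
\]
\end{theorem}

\begin{remark}\label{conv}
Since $c,\overline c\in\ell^2$, the series for $x_k$ and $\overline x_k$ have independent centered terms with summable variances. They therefore converge a.s.\ and in $L^2$. It follows that $d_k$ is the a.s.\ limit of the square partial sums of $\sum_{l,m}c_{k-l}\overline c_{k-m}\xi_l\overline\xi_m$, that $E[d_k]=d$, and that $\{d_k\}$ is strictly stationary.
\end{remark}

\begin{remark}\label{general}
The tail and decay hypotheses are used only to find $q,s,\overline s\in(1,2)$ with $q>p$ such that
\begin{equation}\label{cond}
E|\xi_1\overline\xi_1|^q<\infty,\qquad
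c\in\ell^s,\quad \overline c\in\ell^{\overline s},\qquad
\frac1s+\frac1{\overline s}=2-\frac1q .
\end{equation}
So they may be replaced by \eqref{cond}, and the MSLLN then holds for all $p\in(0,q)$. The decoupling found in \cite{KS} is visible here: the moment condition serves only the diagonal, and the relation between $s$, $\overline s$ and $q$ serves only the off-diagonal.
\end{remark}

\begin{example}
Let $c_l=\overline c_l=1/j$ if $l=2^j$ with $j\ge1$, and $c_l=\overline c_l=0$ otherwise. This sequence is not summable and has no polynomial decay, but it lies in $\ell^s$ for every $s>1$. With innovations as in Theorem \ref{scalar}, Remark \ref{general} gives the MSLLN for all $0<p<\alpha\wedge2$.
\end{example}

\begin{theorem}[Kouritzin and Sadeghi]\label{matrix}
Let $\{(\Xi_l,\overline\Xi_l)\}_{l\in\Z}$ be i.i.d.\ pairs of centered, square integrable $\R^L$-valued random vectors, with coordinates $\xi_l^{(u)}$ and $\overline\xi_l^{(w)}$. Suppose that
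\[
\max_{1\le u,w\le L}\ \sup_{t\ge0}t^\alpha P\big(|\xi_1^{(u)}\overline\xi_1^{(w)}|>t\big)<\infty\quad\text{for some }\alpha>1 .
\]
Let $C_l,\overline C_l\in\R^{M\times L}$ satisfy $\sup_l|l|^\sigma\|C_l\|<\infty$ and $\sup_l|l|^{\overline\sigma}\|\overline C_l\|<\infty$ for some $\sigma,\overline\sigma\in(\frac12,1]$. Define $X_k,\overline X_k$ by \eqref{linear}, and put $D_k=X_k\overline X_k^T$ and $D=E[D_1]$. If $0<p<\frac1{2-\sigma-\overline\sigma}\wedge\alpha\wedge2$, then
\[
\lim_{n\to\infty}\frac1{n^{1/p}}\sum_{k=1}^n(D_k-D)=0\quad\text{a.s.}
\]
\end{theorem}

\subsection{Applications}

The applications in \cite{KS}, to stochastic approximation, the second Appell polynomial and autocovariances, use only the statements of these two theorems. We recall the last one, for which our proof also gives a moment bound.

Take $\overline\xi_l=\xi_l$ and $\overline c_l=c_{l+h}$ in Theorem \ref{scalar}, so that $\overline x_k=x_{k+h}$. Put $\hat\gamma_h^{(n)}=\frac1n\sum_{k=1}^nx_kx_{k+h}$ and $\gamma_h=E[x_0x_h]$. For $1<p<\frac1{2-2\sigma}\wedge\alpha\wedge2$ we get
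\[
n^{1-1/p}\big(\hat\gamma_h^{(n)}-\gamma_h\big)\to0\quad\text{a.s.}
\]
Since $\ell^s$ norms are shift invariant, Theorem \ref{moment} below adds that
\[
\sup_{h\in\Z}E\big|\hat\gamma_h^{(n)}-\gamma_h\big|^p=O(n^{1-p}).
\]

\section{Proofs}\label{proofs}

\subsection{Notation List}

$\|Y\|_q=(E|Y|^q)^{1/q}$ for a random variable $Y$.\\
$\|c\|_{\ell^s}=(\sum_{l\in\Z}|c_l|^s)^{1/s}$ for a sequence $c$. This norm is nonincreasing in $s$.\\
$S_n=\sum_{k=1}^n(d_k-d)$ and $S_0=0$, with $d_k$ and $d$ as in \eqref{defs}.\\
$\eta_l=\xi_l\overline\xi_l-E[\xi_1\overline\xi_1]$ and $v=E[\xi_1^2]\,E[\overline\xi_1^{\,2}]$.

\subsection{A Moment Bound}

\begin{theorem}\label{moment}
Let $\{(\xi_l,\overline\xi_l)\}_{l\in\Z}$ be i.i.d.\ pairs of centered, square integrable random variables, and suppose \eqref{cond} holds with $q,s,\overline s\in(1,2)$. Put $\Gamma=\|c\|_{\ell^s}\|\overline c\|_{\ell^{\overline s}}$. Then
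\[
\|S_n\|_q\le2\Gamma\big(\|\eta_1\|_q+\sqrt v\big)\,n^{1/q}\qquad\text{for all }n\ge1 .
\]
\end{theorem}

\noindent\textbf{Proof.}

\step1{Expand the sum.}
Fix $n$ and put $a_{lm}=\sum_{k=1}^nc_{k-l}\overline c_{k-m}$. Let $x_k^N,\overline x_k^N$ be the series in \eqref{defs} restricted to $|l|\le N$. With $l,m$ ranging over $[-N,N]$,
\[
\sum_{k=1}^n\big(x_k^N\overline x_k^N-E[x_k^N\overline x_k^N]\big)
=\underbrace{\sum_la_{ll}\eta_l}_{U}+\underbrace{\sum_{l<m}Z_{lm}}_{V},
\qquad Z_{lm}=a_{lm}\xi_l\overline\xi_m+a_{ml}\xi_m\overline\xi_l .
\]
The left side tends a.s.\ to $S_n$ as $N\to\infty$, by Remark \ref{conv}. By Fatou's lemma it is enough to bound $\|U\|_q+\|V\|_q$ uniformly in $N$.

\step2{Bound the diagonal.}
For finitely many independent centered $Y_l\in L^q$, let $\Delta_l=Y_l-Y_l'$, where $(Y_l')$ is an independent copy of $(Y_l)$. Let $\varepsilon_l$ be independent fair signs, independent of everything else. Then
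\[
E\Big|\sum_l Y_l\Big|^q
\le E\Big|\sum_l\Delta_l\Big|^q
=E\Big|\sum_l\varepsilon_l\Delta_l\Big|^q
\le E\Big(\sum_l\Delta_l^2\Big)^{q/2}
\le\sum_l E|\Delta_l|^q
\le2^q\sum_l E|Y_l|^q .
\]
The five relations use, in order, Jensen's inequality given $(Y_l)$, symmetry, Jensen's inequality given $(\Delta_l)$, subadditivity of $t^{q/2}$, and Minkowski's inequality. This is the von Bahr--Esseen inequality with a cruder constant.

Now $\sum_j|c_j\overline c_j|\le\|c\|_{\ell^2}\|\overline c\|_{\ell^2}\le\Gamma$. Hence $|a_{ll}|\le\Gamma$ and $\sum_l|a_{ll}|\le n\Gamma$, so $\sum_l|a_{ll}|^q\le n\Gamma^q$. Taking $Y_l=a_{ll}\eta_l$ gives
\begin{equation}\label{diag}
\|U\|_q\le2\Gamma\|\eta_1\|_q\,n^{1/q}.
\end{equation}

\step3{Bound the off-diagonal.}
For $l<m$, independence gives $E[Z_{lm}^2]\le2v(a_{lm}^2+a_{ml}^2)$. The $Z_{lm}$ are also orthogonal. Indeed, if $\{l,m\}\ne\{l',m'\}$, pick $i\in\{l,m\}\setminus\{l',m'\}$. Given all the innovations with index other than $i$, the variable $Z_{l'm'}$ is fixed and $Z_{lm}$ has mean zero.

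Put $\rho_h=\sum_ic_{i+h}c_i$ and $\overline\rho_h=\sum_i\overline c_{i+h}\overline c_i$. Expanding $a_{lm}^2$ and summing over $l$ and $m$ first (the sums converge absolutely, since $c,\overline c\in\ell^2$), we obtain
\[
E[V^2]\le2v\sum_{l,m\in\Z}a_{lm}^2
=2v\sum_{j,k=1}^n\rho_{j-k}\overline\rho_{j-k}
\le2vn\sum_{|h|<n}|\rho_h\overline\rho_h| .
\]
The sequence $\rho$ is the convolution of $c$ with its reflection. Young's convolution inequality states that $\|f*g\|_{\ell^t}\le\|f\|_{\ell^s}\|g\|_{\ell^s}$ when $1\le s\le2$ and $\frac1t=\frac2s-1$. Thus
\[
\|\rho\|_{\ell^t}\le\|c\|_{\ell^s}^2,\qquad
\|\overline\rho\|_{\ell^{\overline t}}\le\|\overline c\|_{\ell^{\overline s}}^2,
\qquad\text{where}\quad\frac1t=\frac2s-1,\quad\frac1{\overline t}=\frac2{\overline s}-1 .
\]
By \eqref{cond}, $1-\frac1t-\frac1{\overline t}=\frac2q-1\in(0,1)$. H\"older's inequality, applied to $\rho$, $\overline\rho$ and the indicator of $\{|h|<n\}$, gives
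\[
\sum_{|h|<n}|\rho_h\overline\rho_h|\le\Gamma^2(2n)^{2/q-1}\le2\Gamma^2n^{2/q-1}.
\]
Therefore $\|V\|_q\le\|V\|_2\le2\Gamma\sqrt v\,n^{1/q}$. Adding \eqref{diag} finishes the proof. \hfill$\Box$

\subsection{Proof of Theorem \ref{scalar}}

\step1{Choose the exponents.}
Since $\sigma+\overline\sigma>1$ and $\alpha>1$, we can fix $q$ with
\[
p\vee1<q<\frac1{2-\sigma-\overline\sigma}\wedge\alpha\wedge2 .
\]
The tail bound and $q<\alpha$ give $E|\xi_1\overline\xi_1|^q<\infty$. Also $1<2-\frac1q<\sigma+\overline\sigma$, so we can write $2-\frac1q=\frac1s+\frac1{\overline s}$ with $\frac12<\frac1s<\sigma$ and $\frac12<\frac1{\overline s}<\overline\sigma$. Then $s,\overline s\in(1,2)$. Moreover $c\in\ell^s$ and $\overline c\in\ell^{\overline s}$, because $s\sigma>1$ and $\overline s\,\overline\sigma>1$. Hence \eqref{cond} holds. By Theorem \ref{moment} and stationarity, there is a constant $K$ such that
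\begin{equation}\label{incr}
E|S_{k+n}-S_k|^q\le Kn\qquad\text{for all }k\ge0,\ n\ge1 .
\end{equation}

\step2{Sum over dyadic blocks.}
For $r\ge0$ let
\[
W_r=\sum_{j=0}^r\ \sum_{i=0}^{2^{r-j}-1}\big|S_{(i+1)2^j}-S_{i2^j}\big|^q .
\]
By \eqref{incr}, $E[W_r]\le K(r+1)2^r$. If $n\le2^r$, reading the binary digits of $n$ from the highest down writes $S_n$ as a sum of at most $r+1$ of the increments in $W_r$. Each of them has modulus at most $W_r^{1/q}$, so $|S_n|^q\le(r+1)^qW_r$. Since $q>p$,
\[
E\sum_{r=0}^\infty2^{-rq/p}\max_{n\le2^r}|S_n|^q
\le K\sum_{r=0}^\infty(r+1)^{q+1}2^{r(1-q/p)}<\infty .
\]
The series on the left therefore converges a.s., and its terms tend to zero. For $2^{r-1}<n\le2^r$, the quantity $|S_n|^q/n^{q/p}$ is at most $2^{q/p}$ times the $r$th term. Hence $S_n/n^{1/p}\to0$ a.s. \hfill$\Box$

\subsection{Proof of Theorem \ref{matrix}}

The $(i,j)$ entry of $D_k$ is
\[
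\sum_{u,w=1}^L\Big(\sum_{l\in\Z}(C_{k-l})_{iu}\,\xi_l^{(u)}\Big)\Big(\sum_{l\in\Z}(\overline C_{k-l})_{jw}\,\overline\xi_l^{(w)}\Big).
\]
Each of these $L^2$ products satisfies the hypotheses of Theorem \ref{scalar}, and their means add up to the $(i,j)$ entry of $D$. Adding the finitely many limits gives the result. \hfill$\Box$

\end{document}
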